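\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\davg}{d_{\rm avg}}
\newcommand{\twonorm}[1]{\lVert #1\rVert_2}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}

\title{How many queries does it take to count your graph?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how many neighbour queries are needed to estimate the number of nodes $n$ of an undirected graph, given a seed node and a bound $\tau$ on the relaxation time. For every degree sequence with minimum degree at least $3$, and every $\tau$ above an absolute constant, the answer is
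\[
\Theta\Big(\min\Big\{m,\ \tau\davg+\tau\log(2+m/\tau)+\min\big\{\tau/\twonorm{\pi},\sqrt{m\tau}\big\}\Big\}\Big),
\]
where $m$ is the number of edges and $\pi$ the stationary distribution. This strengthens the lower bound $\Omega(1/\twonorm{\pi}+\davg)$ of Kanade, Mallmann-Trenn and Verdugo (2017) to a matching one. As in their theorem, loops and parallel edges are allowed.

Simple graphs are easier: a third term $\sqrt n+\tau\sqrt{n/\davg}$ enters the inner minimum, and the resulting bound is tight in all of its parameters. In particular, $O(\tau^{3/4}\sqrt n+\tau\davg)$ queries always suffice. The exponent $3/4$ is optimal, and improves on the exponent $5/6$ that Ben-Hamou, Oliveira and Peres (2018) obtained with random walks alone.
\end{abstract}

\section{Introduction}

An observer who explores a large network by following links from one known page or profile sees very little of it, and pays for every link followed. How much must such an observer pay to learn the size of the network?

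Kanade, Mallmann-Trenn and Verdugo~\cite{KMV} formalised this question. For undirected graphs they proved that, for every graphical degree sequence with minimum degree at least $3$, it takes $\Omega(1/\twonorm{\pi}+\davg)$ neighbour queries. Here $\pi$ is the stationary distribution of the random walk and $\davg$ is the average degree. Their upper bound, based on the estimator of Katzir et al.~\cite{KLSC}, is larger by a factor $\tmix\log n$, and they asked whether this factor has to be paid.

Some guarantee on mixing is indispensable, since otherwise half of the graph may hide behind a single edge. In this paper the guarantee is an upper bound $\tau$ on the relaxation time $\trel$, and we find exactly how the cost depends on it.

\subsection{Related Work}

Ben-Hamou, Oliveira and Peres~\cite{BOP} count weighted intersections of random walk trajectories. On simple graphs they estimate $n$ in
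\begin{equation}\label{eq:bop}
O\Big(\min\big\{\trel^{3/4}\sqrt{m/d_{\min}},\ \trel^{5/6}\sqrt n\big\}+t_{\rm unif}\,\davg\Big)
\end{equation}
steps, where $t_{\rm unif}=\Omega(\trel)$ is the uniform mixing time. They show that the exponents are optimal for algorithms that observe random walks. Those lower bounds do not apply to algorithms that choose their own queries.

Two papers give lower bounds against such algorithms. Both concern particular families of instances, and both allow a query to reveal a whole neighbourhood. Chierichetti and Haddadan~\cite{CH} prove that estimating $n$ takes $\Omega(\tmix\davg)$ queries on a family with $\davg=\omega(\log n)$ and $\tmix=o(n/\davg^2)$. They also state the upper bound of~\cite{KMV} without the logarithm. Bressan, Peserico and Pretto~\cite{BPP} estimate one stationary probability of a reversible Markov chain, which on a graph amounts to estimating $m$. They use $\widetilde O(\tmix/\twonorm{\pi})$ queries, and construct chains that require $\Omega(\tmix/(\twonorm{\pi}\log n))$ and $\Omega(\sqrt{n\tmix/\log n})$ queries.

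Avrachenkov, Ribeiro and Sreedharan~\cite{ARS} contract a set of known nodes to a super-node, and bound the variance of return times to it in terms of the spectral gap. Balancing their variance bound against the cost of crawling the set essentially gives the upper bound $\sqrt{m\tau}$ for estimating $m$, and we claim no novelty for that idea.

\subsection{Our contributions}

The algorithm receives an integer $\tau\ge\trel$ and knows nothing else about the graph. The accuracy $\eps$ and the failure probability $\delta$ are treated as constants. Define
\begin{align*}
Q&=\min\Big\{m,\ \tau\davg+\tau\log(2+m/\tau)+\min\Big\{\frac{\tau}{\twonorm{\pi}},\ \sqrt{m\tau}\Big\}\Big\},\\
Q^*&=\min\Big\{m,\ \tau\davg+\tau\log(2+m/\tau)+\min\Big\{\frac{\tau}{\twonorm{\pi}},\ \sqrt{m\tau},\ \sqrt n+\tau\sqrt{\frac{n}{\davg}}\Big\}\Big\}.
\end{align*}
Both depend only on $\tau$ and the degree sequence.

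\medskip\noindent{\bf General Graphs}. When loops and parallel edges are allowed, as they are in the configuration model used in~\cite{KMV}, the query complexity is $\Theta(Q)$.
\begin{itemize}
\item (Theorem~\ref{thm:upper}) A single algorithm, which decides by itself when to stop, estimates $n$ with $O(Q)$ queries on every graph.
\item (Theorem~\ref{thm:lower}) For \emph{every} degree sequence with minimum degree at least $3$ and \emph{every} $\tau$ above an absolute constant, any algorithm needs $\Omega(Q)$ queries on some graph with exactly these degrees.
\end{itemize}
The lower bound is the main result. Already for constant $\tau$ it gives $\Omega(1/\twonorm{\pi}+\davg+\log m)$. Unlike the bounds of~\cite{BPP,CH}, it holds for prescribed degrees and matches the upper bound throughout the range.

\medskip\noindent{\bf Simple Graphs}. On simple graphs $O(Q^*)$ queries suffice (Theorem~\ref{thm:simple-upper}), and this is tight for every combination of $n$, $\davg$, $\tau$ and an upper bound on $1/\twonorm{\pi}$ (Theorem~\ref{thm:simple-lower}). We have $Q^*=O(\tau^{3/4}\sqrt n+\tau\davg)$, so for $\tau=\Theta(\trel)$ our bound is never worse than~\eqref{eq:bop}. The gain can be polynomial. For $n^{1/3}$-regular graphs with relaxation time $n^{1/6}$, the bounds $\sqrt{m\tau}$, $\tau/\twonorm{\pi}$ and~\eqref{eq:bop} have orders $n^{3/4}$, $n^{2/3}$ and $n^{5/8}$, whereas $Q^*=\Theta(n^{1/2})$.

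Theorem~\ref{thm:mix} treats the question of~\cite{KMV} in its original parameter, the mixing time. The factor $\log n$ is never needed. The full product $\tmix/\twonorm{\pi}$ is needed on some simple graphs of average degree below $3$.

\subsection{Discussion}

If the algorithm is given a bound $T\ge C\log m$ on the mixing time instead, our upper and lower bounds for a prescribed degree sequence are within a factor $O(\log m)$ of each other. We do not know the exact answer in that setting. For simple graphs our lower bound is tight in the parameters of $Q^*$, but we do not determine the complexity of each individual degree sequence. We have not optimised the dependence on $\eps$ and $\delta$, and we do not consider directed graphs.

\section{Model and Preliminaries}

{\it Graphs.} Input graphs $G=(V,E)$ are undirected and connected, with $n$ nodes and $m\ge1$ edges. They may have loops and parallel edges unless they are called simple. A position in an adjacency list is a \emph{stub}. A loop occupies two stubs and adds two to the degree. We write $\vol(R)=\sum_{v\in R}\deg(v)$ and $\davg=2m/n$. Logarithms are natural unless a base is shown.

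\medskip\noindent{\it Random walks in graphs.} Let $A$ be the adjacency matrix and $\cD$ the diagonal matrix of degrees. The lazy walk has transition matrix $P=(I+\cD^{-1}A)/2$ and stationary distribution $\pi(v)=\deg(v)/(2m)$. Put $N=\cD^{-1/2}A\cD^{-1/2}$ and $S=(I+N)/2$. The matrix $S$ is similar to $P$. It has eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n\ge0$ and orthonormal eigenvectors $\phi_i$, with $\phi_1=\sqrt\pi$.

\medskip\noindent{\it Relaxation and mixing time.} The relaxation time is $\trel=1/(1-\lambda_2)$, or $1$ if $n=1$. For $f\colon V\to\mathbb R$ let
\[
\cE_G(f)=\sum_{uv\in E}(f(u)-f(v))^2,\qquad \cV_G(f)=\min_{c\in\mathbb R}\sum_{v\in V}\deg(v)(f(v)-c)^2 .
\]
For $n\ge2$, the best constant in the inequality $\cV_G\le\kappa\,\cE_G$ is $\kappa=\trel/2$. The mixing time $\tmix$ is the least $t\ge1$ such that, from every start, the walk at time $t$ is within total variation distance $1/e$ of $\pi$. The standard facts we use are collected in Theorem~\ref{thm:standard}.

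\subsection{Query Model}

We use the neighbour oracle of~\cite{KMV}. The algorithm is given the label and degree of an arbitrary seed node. A query names a node already seen and a position in its adjacency list, and is answered with the label and degree of the neighbour stored there. Nodes are labelled $1,2,\dots$ in order of discovery. A step of the walk costs at most one query, and breadth-first search finds $n$ exactly with at most $2m$ queries.

An algorithm is \emph{correct} on a class of graphs if, for every graph in the class, every seed and every ordering of the lists, it outputs $\hat n$ with $|\hat n-n|\le n/10$ with probability at least $2/3$. It \emph{needs $q$ queries} on a graph if, for some seed and ordering, it makes more than $q$ queries with probability at least $1/12$.

\begin{observation}\label{obs:couple}
Fix an algorithm that is correct on some class. Suppose that its runs on two random inputs $G$ and $\tilde G$, using the same coins, are coupled so that the following event has probability at least $3/4$: both graphs are in the class, $|V(\tilde G)|\ge\frac43|V(G)|$, and the answers agree up to query $\lfloor q\rfloor$. Then the algorithm needs $q$ queries on some value that $G$ takes on this event.
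\end{observation}

\begin{proof}
No output is accurate for both graphs. So on this event either one of the runs errs on a graph of the class, which has probability at most $2/3$, or the run on $G$ makes more than $q$ queries. The latter case has probability at least $1/12$, and we average over $G$.
\end{proof}

\section{General Graphs}

\paragraph{Some Simple Observations}
We begin with an informal account of the inner minimum in $Q$. Divide the nodes into $k$ well-connected groups of equal volume, and let one edge in $\tau$ lead to a random group. Each move between groups costs about $\tau$ queries, and about $\sqrt k$ moves pass before a group is met twice. A group must have volume at least $\tau$ in order to have an exit, and a node cannot be shared between groups. These constraints limit the effective number of groups to $m/\tau$ and $1/\twonorm{\pi}^2$, which suggests the costs $\sqrt{m\tau}$ and $\tau/\twonorm{\pi}$.

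\subsection{Upper Bound}

We first assume that stationary walks are available, and remove this assumption in Lemma~\ref{lem:burn}. Take two independent stationary walks, and let $\mu_L$ and $\nu_L$ be the empirical distributions of their first $L$ positions. Put $\Gamma=\sum_{i\ge2}\phi_i\phi_i^\top/(1-\lambda_i)$.

\begin{lemma}\label{lem:var}
For every $f\colon V\to\mathbb R$,
\begin{equation}\label{eq:linear}
\Var\Big[\sum_v f(v)\mu_L(v)\Big]\le\frac{2\tau}{L}\sum_v\pi(v)f(v)^2 .
\end{equation}
For every $g\colon V\to\mathbb R$, the variable $Z=\sum_v g(v)\mu_L(v)\nu_L(v)/\pi(v)$ has mean $\sum_v\pi(v)g(v)$, and
\begin{equation}\label{eq:bilinear}
\Var[Z]\le\frac{4\tau}{L}\sum_v\pi(v)g(v)^2+\frac4{L^2}\sum_v g(v)^2(\Gamma^2)_{vv}.
\end{equation}
\end{lemma}

\begin{proof}
The vectors $\xi=(\mu_L-\pi)/\sqrt\pi$ and $\zeta=(\nu_L-\pi)/\sqrt\pi$, defined coordinatewise, are independent and centred. Each has covariance matrix
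\[
\Sigma=\frac1{L^2}\sum_{0\le t,t'<L}\big(S^{|t-t'|}-\phi_1\phi_1^\top\big).
\]
We have $\Sigma\phi_1=0$, and for $i\ge2$ the eigenvalue of $\Sigma$ at $\phi_i$ lies between $0$ and $2/(L(1-\lambda_i))$. Hence $\Sigma\preceq(2\tau/L)I$, which gives~\eqref{eq:linear}, and $\Sigma^2\preceq4\Gamma^2/L^2$. Next,
\[
Z=\sum\pi g+\sum g\sqrt\pi\,\xi+\sum g\sqrt\pi\,\zeta+\sum g\,\xi\zeta ,
\]
and the last three sums are centred and uncorrelated. Two of them are covered by~\eqref{eq:linear}. The last has variance $\sum_{u,v}g(u)g(v)\Sigma_{uv}^2\le\sum_v g(v)^2(\Sigma^2)_{vv}$, because $2g(u)g(v)\le g(u)^2+g(v)^2$.
\end{proof}

A sequence of non-negative statistics $Z_L$ of $(\mu_L,\nu_L)$, each computable with $O(L)$ queries, is an \emph{estimator of $\theta$ with scale $\Lambda\ge1$} if $\E Z_L=\theta$ for all $L$, and $\Var[Z_L]=O(\theta^2\Lambda/L)$ for all $L\ge\Lambda$.

Let $R_L$ be the set of nodes known after $L$ queries of breadth-first search from the seed. These queries use distinct stubs of $R_L$, so $\vol(R_L)\ge L$ or $R_L=V$. Parts (a) and (c) of the next lemma use the statistics of~\cite{KLSC}, and part (b) is a version of the super-node method of~\cite{ARS}.

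\begin{lemma}\label{lem:estimators}
The following are estimators.
\begin{itemize}
\item[(a)] $\sum_v\mu_L(v)/\deg(v)$, of $\theta=1/\davg$, with scale $\tau/\theta=\tau\davg$.
\item[(b)] $\mu_L(R_L)/\vol(R_L)$, of $\theta=1/(2m)$, with scale $\sqrt{\tau/\theta}=\sqrt{2m\tau}$.
\item[(c)] $\sum_v\mu_L(v)\nu_L(v)$, of $\theta=\twonorm{\pi}^2$, with scale $\tau/\sqrt\theta=\tau/\twonorm{\pi}$.
\end{itemize}
\end{lemma}

\begin{proof}
The means are immediate. For (a), apply~\eqref{eq:linear} and $\sum_v\pi(v)/\deg(v)^2\le\theta$. For (b), the variance is zero if $R_L=V$. Otherwise~\eqref{eq:linear} bounds it by $2\tau\theta/L^2=2\theta^2\Lambda^2/L^2$. For (c), take $g=\pi$ in~\eqref{eq:bilinear}. As $\sum_v\pi(v)^3\le\twonorm{\pi}^3$ and $(\Gamma^2)_{vv}\le\tau^2$, the variance is at most $4\theta^2(\Lambda/L+\Lambda^2/L^2)$.
\end{proof}

Each scale is a known function of the unknown mean. This permits a stopping rule in the spirit of~\cite{DKLR}. From now on $\eps,\delta\le1/2$, and $K$ denotes a sufficiently large constant depending on them.

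\begin{lemma}\label{lem:stop}
Suppose that an estimator of $\theta$ has scale $\Lambda=a\theta^{-1/j}$, where $a$ and $j\in\{1,2\}$ are known. Given two stationary walks, with probability at least $1-3\delta$ one can find $\theta$ to within a factor $1\pm\eps$ using $O(\Lambda)$ queries.
\end{lemma}

\begin{proof}
For $L=1,2,4,\dots$, output the first $Z_L$ that is at least $(Ka/L)^j=\theta(K\Lambda/L)^j$. By Markov's inequality, a stage with $L<\delta K\Lambda$ stops with probability at most $L/(K\Lambda)$, and these probabilities sum to at most $2\delta$. By Chebyshev's inequality, the probability that $|Z_L-\theta|>\eps\theta$ at some stage with $L\ge\delta K\Lambda$ is $O(1/(\eps^2\delta K))$, which is at most $\delta$. Outside these events the output is accurate, and it comes no later than the first stage with $L\ge2K\Lambda$.
\end{proof}

The time needed to reach stationarity depends on $m$, so the algorithm has to discover it as well. For this we use the statistic
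\[
U_L=\frac{\mu_L(R_L)}{\vol(R_L)}+\sum_v\frac{\mu_L(v)\nu_L(v)}{\deg(v)} .
\]

\begin{lemma}\label{lem:burn}
There is a procedure with the following property. Let $\Lambda$ be either $\tau/\twonorm{\pi}$, or the scale of any estimator with $Z_L\le U_L$ and mean at least $1/(4m)$, such as (b). With probability at least $1-7\delta$, the procedure uses $O(t_0)$ queries and returns a time $t_0=O(\Lambda+\tau\log(2+m/\tau))$ at which the walk started from $\pi(\,\cdot\mid R_\tau)$ is within total variation distance $\delta$ of $\pi$.
\end{lemma}

\begin{proof}
Let $R=R_L$ for some $L\ge\tau$, and let $\eta_t$ be the law at time $t$ of the walk started from $\eta_0=\pi(\,\cdot\mid R)$. The vector $x=\cD^{-1/2}\eta_0$ satisfies $\twonorm{x}^2=1/\vol(R)$, $\langle x,\phi_1\rangle^2=1/(2m)$ and $S^tx=\cD^{-1/2}\eta_t$. Its component orthogonal to $\phi_1$ has squared norm at most $1/\tau$, so
\begin{equation}\label{eq:bias}
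\sum_v\frac{\eta_t(v)\eta_{t'}(v)}{\deg(v)}=x^\top S^{t+t'}x\le\frac1{2m}+\frac{e^{-(t+t')/\tau}}{\tau}.
\end{equation}
Taking $t'=t$ and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:tv}
\lVert\eta_t-\pi\rVert_{\sf TV}\le\sqrt{m/\tau}\;e^{-t/\tau}.
\end{equation}

The procedure runs in stages $y=1,2,4,\dots$, with $L=y\tau$. In each stage it starts two independent walks from $\pi(\,\cdot\mid R_L)$ and evaluates $U_L$ on their positions at times $L,\dots,2L-1$. If $\tau U_L\ge e^{-y/2}/\delta$, it returns $t_0=L+\lceil\tau\log(1/\delta)\rceil$. By~\eqref{eq:tv}, this time is long enough whenever $y\ge\log(m/\tau)$.

Consider a stage with $y<\log(m/\tau)$. We apply~\eqref{eq:bias} with $t'=0$ to the first term of $U_L$, and with $t,t'\ge L$ to the second. This gives $\E[\tau U_L]\le\tau/m+2e^{-y}\le3e^{-y}$. The stage therefore stops with probability at most $3\delta e^{-y/2}$, and these probabilities sum to less than $4\delta$.

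Now consider the first stage with $L\ge K(\Lambda+\tau\log(2+m/\tau))$. By~\eqref{eq:tv}, the two observed trajectories can be coupled with stationary ones except with probability $2\delta$. Except with a further probability $\delta$, the estimator of scale $\Lambda$ is then at least half its mean. If it is estimator (c), then $\deg(v)\le2m$ and $y\ge1/\twonorm{\pi}$ give $U_L\ge\twonorm{\pi}^2/(4m)\ge1/(4my^2)$. Otherwise $U_L\ge1/(8m)$. For large $K$ we have $e^{y/4}\ge m/\tau$ and $e^{y/4}\ge8y^2/\delta$, so in both cases the stopping condition holds.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $\eps,\delta>0$. There is an algorithm that, given $\tau\ge\trel$, with probability at least $1-\delta$ stops after $O(Q)$ queries and outputs $\hat n$ with $|\hat n-n|\le\eps n$.
\end{theorem}

\begin{proof}
Run the procedure of Lemma~\ref{lem:burn}. A constant number of stationary walks are needed below. We replace each by a fresh walk from $\pi(\,\cdot\mid R_\tau)$ whose first $t_0$ steps are discarded, which adds $O(\delta)$ to the failure probability. By Lemmas~\ref{lem:estimators}(a) and~\ref{lem:stop}, we can estimate $\davg$ with $O(\tau\davg)$ queries. Since $n=2m/\davg$, it remains to estimate $m$, and we have two ways to do so.

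Estimator (b) gives $m$ with $O(\sqrt{m\tau})$ queries. Estimator (c) gives $\twonorm{\pi}^2$ with $O(\tau/\twonorm{\pi})$ queries. After that we can choose $L=\Theta(K\tau/\twonorm{\pi})$ and compute $\sum_v\deg(v)\mu_L(v)$ on a fresh walk. This sum has mean $2m\twonorm{\pi}^2$, and by~\eqref{eq:linear} its variance is at most $2\tau/(L\twonorm{\pi})$ times the square of its mean. Dividing by the estimate of $\twonorm{\pi}^2$ gives $2m$.

We interleave the two methods and keep the first answer. We also interleave the entire algorithm with breadth-first search, which caps the cost at $O(m)$. The relative error is $O(\eps)$ and the failure probability is $O(\delta)$, so rescaling $\eps$ and $\delta$ finishes the proof.
\end{proof}

\subsection{Hiding the Edges between Clusters}

A \emph{cluster} is a graph $C$ whose edges are divided into a connected spanning \emph{skeleton} $C^\circ$ and a set of \emph{spare} edges, such that $\cV_C(f)\le c_0\,\cE_{C^\circ}(f)$ for all $f$. Here $c_0$ is an absolute constant, large enough for all the clusters built in this paper. In particular $\trel(C)=O(1)$.

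\begin{lemma}\label{lem:cluster}
Every sequence of integers that are at least $3$ and have even sum $w$ is the degree sequence of a cluster with at least $w/12$ spare edges.
\end{lemma}

\begin{proof}
Split every node into pieces of degree $3$, $4$ or $5$. Merging the pieces afterwards only restricts the required inequality to fewer functions, so it is enough to build a cluster on the $h\le w/3$ pieces.

If $h<8$, let the skeleton be a path. Otherwise take a cubic expander on $h_0=2\lfloor h/4\rfloor\in[h/4,h/2]$ nodes, and subdivide each edge at most twice so as to reach $h$ nodes. The result has $h+h_0/2$ edges. In both cases the skeleton has maximum degree at most $3$, at most $5h/4$ edges and, by Lemma~\ref{lem:subdivide}, bounded relaxation time. Pair the unused stubs arbitrarily. This gives at least $w/2-5h/4\ge w/12$ spare edges, and $\cV_C\le5\cV_{C^\circ}=O(\cE_{C^\circ})$.
\end{proof}

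A \emph{layout} with block size $\sigma$ is a collection of disjoint clusters $C_i$, with fixed adjacency lists and a fixed orientation of the edges. Cluster $C_i$ has volume $w_i$ and contains $b_i$ disjoint \emph{blocks}, each consisting of $\sigma$ spare edges. A \emph{wiring} is a partition of all the blocks into pairs.

A wired layout defines a random graph as follows. In each block, \emph{mark} one edge independently and uniformly at random. For each pair of blocks, with marked edges $uv$ and $u'v'$, replace these two edges by the \emph{links} $uu'$ and $vv'$, using the same four stubs. All degrees are preserved. A single switch of this kind is used in~\cite{KMV} to join two copies of a graph.

For $\sigma=1$ we also allow a \emph{stub layout}. There every block is one unmatched stub, which counts towards the degree and plays the role of the marked edge, and each pair of blocks is joined into one link. Lemmas~\ref{lem:glue}--\ref{lem:random} cover both kinds of layout. The first is a standard decomposition argument; compare~\cite{JSTV}.

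\begin{lemma}\label{lem:glue}
Suppose that $\min_c\sum_i w_i(a_i-c)^2\le\kappa\sum(a_i-a_j)^2$ for all real vectors $a$, where the sum on the right has one term for each pair of blocks, lying in $C_i$ and $C_j$. Then for every choice of marks the resulting graph $G$ is connected and $\trel(G)=O(1+\kappa)$.
\end{lemma}

\begin{proof}
Given $f$, let $a_i$ be its degree-weighted mean on $C_i$, and let $M=\sum_i\sum_{v\in C_i}\deg(v)(f(v)-a_i)^2$. The skeletons are subgraphs of $G$, so $M\le c_0\cE_G(f)$. For a link $uv$ from $C_i$ to $C_j$,
\[
(a_i-a_j)^2\le3\big[(a_i-f(u))^2+(f(u)-f(v))^2+(f(v)-a_j)^2\big].
\]
Summing over the links, we get $\cV_G(f)=M+\min_c\sum_iw_i(a_i-c)^2\le M+3\kappa(M+\cE_G(f))$.
\end{proof}

A query \emph{probes} the edge of the layout to which the queried stub originally belonged. A block is \emph{hidden} until its marked edge, or that of its partner, has been probed. A \emph{hit} is a probe of the marked edge of a hidden block. Only a hit can lead to a cluster that has not been visited.

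\begin{lemma}\label{lem:hits}
For any wiring and any algorithm, the expected number of hits among the first $q$ queries is at most $4q/\sigma$.
\end{lemma}

\begin{proof}
Condition on the algorithm's coins, on which edges have been probed, on which probes were hits, and on the marks of the blocks that are no longer hidden. This determines the next query, and the mark of each hidden block is uniform among its unprobed edges. So a probe into a block with fewer than $\sigma/2$ probed edges is a hit with probability at most $2/\sigma$. At most $2q/\sigma$ blocks ever have $\sigma/2$ or more probed edges, and each of them yields at most one hit.
\end{proof}

\begin{lemma}\label{lem:random}
Take a layout in which every $b_i$ is even and at least $100$. Put $B=\sum_ib_i$ and $p_i=b_i/B$. Let $G$ come from a uniformly random wiring of the layout, and $\tilde G$ from a uniformly random wiring of the disjoint union of two copies of it.
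\begin{itemize}
\item[(i)] Each of $G$ and $\tilde G$ is, with probability at least $0.99$, connected with $\trel=O(\max_iw_i/b_i)$.
\item[(ii)] Let $q=\sigma/(500\twonorm{p})$ and $r=\lfloor1/(5\twonorm{p})\rfloor$. For a suitable seed, the runs of any algorithm on $G$ and $\tilde G$ can be coupled so that the following holds with probability at least $0.9$. The first $\lfloor q\rfloor$ queries receive the same answers, and in each run they include at most $r$ hits, each leading to an unvisited cluster.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use the usual union bound for random pairings, as in~\cite{Bol}. It is enough to treat $G$. Fix a non-empty set $J$ of clusters containing $x\le B/2$ blocks, and let $\beta=x/B$. For $x/2$ steps, pick an unpaired block of $J$ and expose its partner. Each step removes at least as many blocks from $J$ as from its complement, so the partner lies in $J$ with conditional probability at most $\beta$. The binary entropy of $1/10$ is less than $1/2$. Hence the probability that at most a tenth of the steps leave $J$ is at most
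\[
2^{x/4}\beta^{9x/20}\le\beta^{x/5}.
\]
There are $k\le B/100$ clusters, and $J$ contains at most $x/100$ of them. The number of choices of $J$ for a given $x$ is therefore at most
\[
\sum_{j\le x/100}\binom kj\le\beta^{-x/100}(1+\beta)^k\le(e/\beta)^{x/100}\le\beta^{-3x/100}.
\]
So, except with probability $\sum_{x\ge100}2^{-x/6}<0.01$, at least $x/20$ pairs leave every such $J$. Apply Cheeger's inequality to the graph whose nodes are the clusters and whose edges are the pairs. It gives the hypothesis of Lemma~\ref{lem:glue} with $\kappa=800\max_iw_i/b_i$.

(ii) Place the seed at a fixed node of a cluster with the fewest blocks, say $C_1$, so that $p_1\le\twonorm{p}^2$. In $\tilde G$ use the first copy of that node. Let $z_1,z_2,\dots$ be independent uniformly random blocks of the layout.

We expose the wiring during the run. At the $j$th hit in $G$, the partner is $z_j$ if that block is available, and a uniformly random available block otherwise. In $\tilde G$ we do the same with a uniformly random one of the two copies of $z_j$. In both cases the partner is uniform among the available blocks, as required. The marks of a cluster are drawn when it is first visited. As long as the runs agree, we use the same marks in both.

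If the seed and $z_1,\dots,z_r$ lie in distinct clusters, the runs agree until hit number $r+1$, and each earlier hit leads to an unvisited cluster. This condition fails with probability at most $\binom r2\twonorm{p}^2+rp_1\le r^2\twonorm{p}^2\le0.04$. By Lemma~\ref{lem:hits} and Markov's inequality, the run on $G$ has $r+1$ hits with probability at most $4q/(\sigma(r+1))\le0.04$.
\end{proof}

\subsection{Lower Bound for Every Degree Sequence}

Lemma~\ref{lem:random} will give the inner minimum in $Q$. The next two lemmas give the other two terms. Throughout the lower bounds, $s\ge2$ is an integer and every graph we use has relaxation time $O(s)$. We take $s=\lfloor\tau/c_1\rfloor$ and assume $\tau\ge\tau_0:=2c_1$, where the absolute constant $c_1$ is large enough that all these relaxation times are at most $\tau$.

In both lemmas the algorithm is assumed correct on graphs with $\trel\le\tau$. If the graphs named in the lemma are simple, it need only be correct on simple ones. The first lemma adapts the hidden stars of~\cite{CH}.

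\begin{lemma}\label{lem:stars}
On any graph $G$ with $\trel(G)=O(1)$, the algorithm needs $\Omega(\min\{m,s\davg\})$ queries.
\end{lemma}

\begin{proof}
Choose $r=\lceil n/s\rceil\le m$ distinct edges uniformly at random. Form $\tilde G$ by subdividing each of them and attaching $s$ leaves to the new node. Then $\tilde G$ has at least $2n$ nodes, and $\trel(\tilde G)=O(s)$ by Lemma~\ref{lem:subdivide}. The two runs agree until the run on $G$ queries a chosen edge. That run is independent of the choice, so this happens within $m/(4r)$ queries with probability at most $1/4$. Apply Observation~\ref{obs:couple}.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $C_0,\dots,C_\ell$, $\ell\ge1$, be clusters such that $w_0\ge24s$ and $C_\ell$ contains more than half of all the nodes. Suppose that, for each $j<\ell$, we have $w_{j+1}\ge2w_j$ and both $C_j$ and $C_{j+1}$ have at least $w_j/12$ spare edges. Then the algorithm needs $s\ell/16$ queries on some graph obtained by wiring these clusters.
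\end{lemma}

\begin{proof}
Use block size $s$. For each $j<\ell$, pair $\lfloor w_j/(24s)\rfloor\ge w_j/(48s)$ blocks of $C_j$ with as many blocks of $C_{j+1}$. The hypothesis provides enough spare edges. For a real vector $a$, put $x_j=\sqrt{w_j}\,|a_j-a_{j+1}|$. Then $\sqrt{w_j}\,|a_j-a_\ell|\le\sum_{j\le i<\ell}2^{-(i-j)/2}x_i$, and Young's convolution inequality gives
\[
\sum_jw_j(a_j-a_\ell)^2\le(1-2^{-1/2})^{-2}\sum_{j<\ell}w_j(a_j-a_{j+1})^2 .
\]
By Lemma~\ref{lem:glue}, the resulting graph $G$ has $\trel=O(s)$. So does the graph $\tilde G$ obtained by subdividing each skeleton edge of $C_\ell$ twice, and $|V(\tilde G)|\ge2|V(G)|-1$.

With the seed in $C_0$, the two runs agree until $C_\ell$ is visited, which takes at least $\ell$ hits. By Lemma~\ref{lem:hits}, this happens within $s\ell/16$ queries with probability at most $1/4$. Apply Observation~\ref{obs:couple}.
\end{proof}

\begin{theorem}\label{thm:lower}
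Let $\vd=(d_1,\dots,d_n)$ be integers with even sum and $\min_id_i\ge3$, and let $\tau\ge\tau_0$. Every algorithm that is correct on graphs with $\trel\le\tau$ needs $\Omega(Q)$ queries on some graph with degree sequence $\vd$ and $\trel\le\tau$. The implied constant is absolute.
\end{theorem}

\begin{proof}
We prove three lower bounds, the largest of which is $\Omega(Q)$.

\smallskip\noindent{\it The average degree.} Lemma~\ref{lem:cluster} gives a graph with degrees $\vd$ and $\trel=O(1)$, so Lemma~\ref{lem:stars} gives the bound $\Omega(\min\{m,s\davg\})$. This is $\Omega(m)$ if $2m<W:=1200s$, so assume $2m\ge W$.

\smallskip\noindent{\it The inner minimum.} Partition the nodes into \emph{units}, each being one node of even degree or two nodes of odd degree. Each unit of volume at least $W$ forms a group by itself. Pack the other units greedily into groups of volume in $[W,2W)$. What remains has volume less than $W$, and we add it to any one group, at most doubling its volume. The volumes $w_i$ of the groups are even and at least $W$, and
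\[
\sum_iw_i^2\le4\Big(2\sum_vd_v^2+2W\cdot2m\Big).
\]
Turn each group into a cluster by Lemma~\ref{lem:cluster}, and give it $b_i=2\lfloor w_i/(24s)\rfloor\ge100$ blocks of size $s$. Since $b_i=\Theta(w_i/s)$,
\[
\twonorm{p}^2=O\Big(\sum_iw_i^2/m^2\Big)=O\big(\twonorm{\pi}^2+s/m\big).
\]
In Lemma~\ref{lem:random}, the graph $G$ has degree sequence $\vd$ and $\tilde G$ has $2n$ nodes. Observation~\ref{obs:couple} gives the bound $\Omega(s/\twonorm{p})=\Omega(\min\{s/\twonorm{\pi},\sqrt{ms}\})$.

\smallskip\noindent{\it The logarithm.} Let $W'=24s+4\davg$ and $\ell=\lfloor\log_4(n/W')\rfloor$. Since $n/W'\ge m/(14s\davg^2)$, we have $\log(2+m/s)=O(\max\{\ell,0\}+\davg)$. It therefore suffices to prove the bound $\Omega(s\ell)$ when $\ell\ge1$.

At least $n/2$ nodes have degree at most $2\davg$. After discarding at most one of them, we can partition them into units of volume at most $4\davg$ and of total volume at least $3(n/2-1)\ge n$. For $0\le j<\ell$, greedily form from these units a group of volume in $[4^jW',2\cdot4^jW')$. Together these groups have volume less than $2n/3$, so the units do not run out. All the remaining nodes form group $\ell$, which has more than $n/2$ nodes and even volume at least $2n$. Lemmas~\ref{lem:cluster} and~\ref{lem:chain} now give the bound $s\ell/16$.
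\end{proof}

\section{Simple Graphs}

In the preceding construction, loops and parallel edges can keep the walk at one node of high degree for $\tau$ steps. In a simple graph, the walk returns quickly to a node only if the node has neighbours of low degree, and there are few edges to such neighbours. This section turns that restriction into a faster estimator, and then shows that no further gain is possible.

\subsection{Upper Bound}

We use the weighted intersection count of~\cite{BOP}, restricted to nodes of high degree.

\begin{lemma}\label{lem:simple}
Let $G$ be simple, let $\davg/8\le h\le\davg/2$, and put $H=\{v:\deg(v)\ge h\}$. Then $\pi(H)\ge1/2$, and $Z_L=\sum_{v\in H}\mu_L(v)\nu_L(v)/\deg(v)$ is an estimator of $\theta=\pi(H)/(2m)$ with scale
\[
\Lambda=\sqrt{(1/h+\tau^2/h^2)/\theta}=\Theta\big(\sqrt n+\tau\sqrt{n/\davg}\big).
\]
\end{lemma}

\begin{proof}
The nodes outside $H$ have volume at most $nh\le m$. So $\pi(H)\ge1/2$ and $n\davg\le1/\theta\le2n\davg$, which gives the order of $\Lambda$.

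Let $i\ge2$. If $\lambda_i\le3/4$, then $(1-\lambda_i)^{-2}\le16$. Otherwise the corresponding eigenvalue $2\lambda_i-1$ of $N$ exceeds $1/2$, and $(1-\lambda_i)^{-2}\le4\tau^2(2\lambda_i-1)^2$. Hence $\Gamma^2\preceq16I+4\tau^2N^2$. Because $G$ is simple,
\[
\sum_{v\in H}(N^2)_{vv}=\sum_{v\in H}\sum_{u\sim v}\frac1{\deg(u)\deg(v)}\le\frac1h\sum_{u}\sum_{v\sim u}\frac1{\deg(u)}=\frac nh .
\]
Apply Lemma~\ref{lem:var} with $g=\mathbf 1_H/(2m)\le2\theta$. The mean is $\theta$, and
\[
\frac{\Var[Z_L]}{\theta^2}\le\frac{16\tau}L+\frac{16}{L^2}\Big(16n+\frac{4\tau^2n}h\Big)=O\Big(\frac\Lambda L+\frac{\Lambda^2}{L^2}\Big).
\]
The last step uses $\tau=O(\Lambda)$, which holds because $\davg<n$.
\end{proof}

\begin{theorem}\label{thm:simple-upper}
Let $\eps,\delta>0$. There is an algorithm that, on a simple graph and given $\tau\ge\trel$, with probability at least $1-\delta$ stops after $O(Q^*)$ queries and outputs $\hat n$ with $|\hat n-n|\le\eps n$. Moreover, $Q^*=O(\tau^{3/4}\sqrt n+\tau\davg)$.
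\end{theorem}

\begin{proof}
The estimator of Lemma~\ref{lem:simple} is at most $U_L$ and has mean at least $1/(4m)$. So Lemma~\ref{lem:burn} holds with its scale as well, and the procedure there does not need to know $h$.

We interleave a third method of estimating $m$ with the two in Theorem~\ref{thm:upper}. Let $h$ be a quarter of the estimate of $\davg$. Using fresh walks, estimate $\theta$ by Lemma~\ref{lem:stop} with $O(\Lambda)$ queries, and $\pi(H)$ by~\eqref{eq:linear} with $O(\tau)$ queries. Then use $2m=\pi(H)/\theta$. This proves the bound $O(Q^*)$.

For the last claim, the geometric mean of $\sqrt{m\tau}$ and $\tau\sqrt{n/\davg}$ is at most $\tau^{3/4}\sqrt n$. Also, $\log(2+m/\tau)=O(\davg+\sqrt{n/\tau})$.
\end{proof}

\subsection{Lower Bound}

We use two families of simple clusters.
\begin{itemize}
\item The \emph{fan} $F(a,h)$ has skeleton $K_{a,2h}$. Its spare edges form a perfect matching on the side with $2h$ nodes, and the other $a$ nodes are its \emph{centres}.
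\item The \emph{dense cluster} $D(d,h)$ is obtained from a cubic expander on $h$ nodes. Each node becomes a clique of spare edges on $d+1$ nodes, and each edge becomes a complete bipartite graph of skeleton edges.
\end{itemize}
A complete bipartite graph has $\trel\le2$. The lazy walk on the skeleton of $D(d,h)$ has only the eigenvalues of the lazy walk on the expander and the eigenvalue $1/2$. In both families the spare edges at most double the degrees, so both are clusters.

Call a link \emph{bad} if it is a loop or is parallel to another edge. A link with an end in a fan is never bad, because all the other edges at that end go to centres, and centres carry no links.

Every simple graph satisfies $\sqrt{\davg}\le1/\twonorm{\pi}\le\sqrt n$, so the next theorem covers the whole range of the parameters.

\begin{theorem}\label{thm:simple-lower}
Let $1\le d\le n$ be integers, and let $m=nd$, $\rho\ge\sqrt d$ and $\tau\ge\tau_0$. Every algorithm that is correct on simple graphs with $\trel\le\tau$ needs
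\[
\Omega\Big(\min\Big\{m,\ \tau d+\tau\log(2+m/\tau)+\min\big\{\tau\rho,\ \sqrt{m\tau},\ \sqrt n+\tau\sqrt{n/d}\big\}\Big\}\Big)
\]
queries on some simple graph with $\Theta(n)$ nodes, $\Theta(m)$ edges, $1/\twonorm{\pi}=O(\rho)$ and $\trel\le\tau$. All implied constants are absolute.
\end{theorem}

\begin{proof}
{\it The average degree.} The graph $K_{d,n}$ has $1/\twonorm{\pi}\le2\sqrt d$, and Lemma~\ref{lem:stars} gives the bound $\Omega(\min\{m,sd\})$ on it. We may therefore assume $s\le n$, and we have the bound $\Omega(sd)$.

\smallskip\noindent{\it The logarithm.} Let $\ell=\lfloor\log_2(n/(8s))\rfloor$, so that $\log(2+m/s)=O(\max\{\ell,0\}+d)$. If $\ell\ge1$, take $C_j=F(1,2^{j+2}s)$ for $j<\ell$ and $C_\ell=F(d,n)$. For $j<\ell$ we have $w_j=24\cdot2^js\le3n/2$, and these clusters have at most $3n/2$ nodes in total. Lemma~\ref{lem:chain} applies and gives the bound $\Omega(s\ell)$. The graph is simple, and the centres of $C_\ell$ ensure that $1/\twonorm{\pi}=O(\sqrt d)$.

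\smallskip\noindent{\it The inner minimum.} Since $\sqrt n\le\sqrt{ms}$, it remains to prove the bounds $\Omega(q_1)$ and $\Omega(q_2)$, where
\[
q_1=\min\big\{s\rho,\ \sqrt{ms},\ s\sqrt{n/d}\big\},\qquad q_2=\min\{s\rho,\ \sqrt n\}.
\]
For $q_1$ put $k=\lceil m/(d^2+s)\rceil=\Theta(m/(d^2+s))$, so that $q_1=\Theta(s\min\{\rho,\sqrt k\})$. For $q_2$ put $k=n$. In each case we may assume that $\min\{\rho,\sqrt k\}\ge c_2d$ for a large absolute constant $c_2$, since otherwise the bound follows from $\Omega(sd)$. Let $b'=100\lceil m/(\rho s)\rceil$, and note that $m/\rho\le sb'=O(n)$. Each layout consists of $k$ identical clusters with $b$ blocks each, and one \emph{hub cluster} with $b'$ blocks.
\begin{itemize}
\item For $q_1$, the block size is $s$ and the hub cluster is $F(1,sb')$. The other clusters are copies of $D(d,h)$, where $h\ge4$ is the least even integer with $h\binom{d+1}2\ge100s$. They have volume $\Theta(d^2+s)$, and we take $b=2\lfloor h\binom{d+1}2/(2s)\rfloor=\Theta(1+d^2/s)$. Then $B=\Theta(m/s)$ and $\twonorm{p}^2=O(1/k+1/\rho^2)$.
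\item For $q_2$, we use a stub layout. The hub cluster is a star with $sb'$ leaves, $b'$ of which have one unmatched stub. The other clusters are single nodes with $b=100d$ unmatched stubs. Then $B=\Theta(m)$ and $\twonorm{p}^2=O(1/n+1/(s\rho)^2)$.
\end{itemize}
Both layouts have $\Theta(n)$ nodes, volume $\Theta(m)$ and $\max_iw_i/b_i=O(s)$. The centre of the hub cluster has degree at least $m/\rho$, so $1/\twonorm{\pi}=O(\rho)$. Lemma~\ref{lem:random} applies with $q=\Omega(q_1)$ and $q=\Omega(q_2)$ respectively. (If the algorithm sees answers that no simple graph could give, we let it halt.)

We make $G$ and $\tilde G$ simple by subdividing every bad link twice. By Lemma~\ref{lem:subdivide}, the relaxation times remain $O(s)$. We must check that few nodes are added to $G$, and that the algorithm is unlikely to meet any added node.

Fix the marks. Links at the hub cluster are never bad. Each node carries at most $\Delta=\min\{b,100d\}$ links, and $b=O(d^2)$. A pair of blocks in different clusters creates no loop, and no two parallel links. Given at most $B/4$ pairs of the wiring and two distinct nodes $u,v$, the probability that one of the remaining pairs creates a link $uv$ is at most
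\begin{equation}\label{eq:parallel}
\frac{\Delta^2}{B/2-1}=O\Big(\frac{\Delta^2}B\Big).
\end{equation}

In $G$, the expected number of pairs with both blocks in the same one of the $k$ identical clusters is $k\binom b2/(B-1)\le b$. There are at most $B$ links, so by~\eqref{eq:parallel} the expected number of bad links is $O(b+\Delta^2)=O(d^2)$. As $k\ge c_2^2d^2$, with probability at least $0.99$ there are at most $k/4$ of them. The subdivision then enlarges $V(G)$ by a factor of at most $3/2$, and $|V(\tilde G)|\ge\frac43|V(G)|$ still holds.

Next, in either graph, condition on a run whose first $\lfloor q\rfloor$ queries include at most $r$ hits, each leading to an unvisited cluster. Here $r\le\sqrt{k+1}/5$, as there are $k+1$ clusters in the layout. The exposed pairs create at most $2r$ links. These join different clusters, and no two of them are parallel. The rest of the wiring is still uniform. By~\eqref{eq:parallel}, one of these links is bad with probability
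\[
O\Big(\frac{r\Delta^2}B\Big)=O\Big(\frac{\sqrt k\cdot bd}{kb}\Big)=O\Big(\frac d{\sqrt k}\Big),
\]
which is at most $0.01$ for large $c_2$. If none of them is bad, the subdivision does not affect these queries.

The total failure probability is at most $0.12$ from Lemma~\ref{lem:random} and $0.03$ from the bad links. Observation~\ref{obs:couple} completes the proof.
\end{proof}

For $\tau_0\le\tau\le n^{2/3}$, the choice $d=\lceil\sqrt\tau\rceil$, $\rho=\sqrt n$ gives the bound $\Omega(\tau^{3/4}\sqrt n)$. So the exponent $3/4$ in Theorem~\ref{thm:simple-upper} cannot be lowered.

\subsection{Assuming a Bound on the Mixing Time}

\begin{theorem}\label{thm:mix}
(i) Given an integer $T\ge\tmix$, one can estimate $n$, in the sense of Theorem~\ref{thm:upper}, with $O(T\davg+\min\{T/\twonorm{\pi},\sqrt{mT}\})$ queries. On simple graphs, $\sqrt n+T\sqrt{n/\davg}$ may be included in the minimum.

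(ii) Let $k\ge1$ be an integer and let $T$ exceed an absolute constant. Every algorithm that is correct on simple graphs with $\tmix\le T$ needs $\Omega(T/\twonorm{\pi})$ queries on some simple graph with $\tmix\le T$, $\davg<3$ and $1/\twonorm{\pi}=\Theta(\sqrt k)$.
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{thm:standard}(a), we may take $\tau=5T$ in Theorems~\ref{thm:upper} and~\ref{thm:simple-upper}. In place of Lemma~\ref{lem:burn}, we discard the first $O(T\log(1/\delta))$ steps of each walk.

(ii) Apply Lemma~\ref{lem:random}(ii) to $k$ copies of $F(1,sb)$, each with $b$ blocks of size $s$, where $b$ is even and large in terms of $k$. Both $G$ and $\tilde G$ are simple, with average degree below $3$. In $G$ each centre has stationary mass $1/(3k)$ and no node has more, so $1/\twonorm{\pi}=\Theta(\sqrt k)$. The lemma gives $q=s\sqrt k/500$. It remains to show that both graphs have $\tmix=O(s)$ with probability at least $0.99$. We can then take $s$ to be a small constant multiple of $T$ and apply Observation~\ref{obs:couple}.

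Fix two distinct clusters. For $b/2$ steps, expose the partner of an unpaired block of the first. Each partner lies in the second cluster with conditional probability at least $1/(4k)$. So for large $b$, with probability at least $0.99$, every two clusters in either graph are joined by at least $b/(10k)$ pairs.

From any node, the walk can now move to the centre of its cluster, then to a node with a link to any other prescribed cluster, then across that link, and then to the centre there. It can also move to its own centre and stay. Hence $P^4(u,v)=\Omega(1/(sk))$ for every node $u$ and every centre $v$. The rows of $P^4$ thus have common mass $\Omega(1/s)$, and coupling gives $\tmix=O(s)$.
\end{proof}

\appendix
\section{Auxiliary Claims}

\begin{theorem}\label{thm:standard}
The following facts are standard.
\begin{itemize}
\item[(a)] {\rm\cite[Chapters 4 and 12]{LPW}} For the lazy walk, $\trel\le5\tmix$ and $\tmix=O(\trel\log(2m))$. After $j\tmix$ steps, the total variation distance from $\pi$ is at most $(2/e)^j$.
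\item[(b)] {\rm(Cheeger's inequality \cite[Chapter 13]{LPW})} If at least $\alpha\vol(R)$ edges leave every set $R$ with $\vol(R)\le m$, then $\cV_G\le(2/\alpha^2)\,\cE_G$.
\item[(c)] {\rm(\cite{Bol}, together with (b))} For every even $h\ge4$ there is a connected simple $3$-regular graph on $h$ nodes whose relaxation time is bounded by an absolute constant. We call it a cubic expander.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:subdivide}
Let $G'$ be obtained from $G$ by subdividing each edge at most twice, and attaching at most $s\ge0$ leaves to each subdivision node. Then $\trel(G')=O((s+1)\trel(G))$.
\end{lemma}

\begin{proof}
Let $f$ be a function on $G'$, and let $c$ attain the minimum in $\cV_G(f)$. Let $M$ be the sum of $(f(x)-c)^2$ over the subdivision nodes $x$. Each of them is adjacent to a node of $G$, and a node $v$ of $G$ is adjacent to at most $\deg(v)$ of them. Hence $M\le2\cV_G(f)+2\cE_{G'}(f)$. In the same way, the corresponding sum over the new leaves is at most $2sM+2\cE_{G'}(f)$. Subdivision nodes have degree at most $s+2$, so
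\[
\cV_{G'}(f)\le\cV_G(f)+(3s+2)M+2\cE_{G'}(f)=O\big((s+1)(\cV_G(f)+\cE_{G'}(f))\big).
\]
Finally, Cauchy--Schwarz along each subdivided edge gives $\cE_G(f)\le3\cE_{G'}(f)$, and therefore $\cV_G(f)\le\frac32\trel(G)\,\cE_{G'}(f)$.
\end{proof}

\end{document}
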